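\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}

\begin{document}

\centerline{\LARGE The exact range of the Ando-Hiai-Okubo inequality}
\medskip
\centerline{\LARGE for words in two positive matrices}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all exponents for which the Ando-Hiai-Okubo inequality
$|\Tr A^{p_1}B^{q_1}\cdots A^{p_K}B^{q_K}|\le\Tr AB$ holds for positive definite matrices.
For every word with positive exponents we also find a sharp substitute, a log-majorization
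whose optimal exponent is the value of a maximal flow. Among the applications are the exact
range of the upper bound in the refined Bessis-Moussa-Villani problem and a proof of the
conjecture of Hillar and Johnson on words with positive eigenvalues.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:} 15A42, 15A45, 47A63

\medskip\noindent
{\it Key words and phrases:} Ando-Hiai-Okubo inequality, Trace inequality,
Log-majorization, L\"owner-Heinz inequality, Matrix word, Maximal flow
\end{abstract}

\section{Introduction}

The method of Ando and Hiai \cite{AH} derives a log-majorization from a single implication
in the L\"owner order, by passing to antisymmetric tensor powers. Ando, Hiai and Okubo
\cite{AHO} applied it to the products
\begin{equation}\label{word}
W(A,B)=A^{p_1}B^{q_1}\cdots A^{p_K}B^{q_K},\qquad\sum_ip_i=\sum_iq_i=1,
\end{equation}
of powers of two positive definite matrices. The inequality in question is
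\begin{equation}\label{AHO}
|\Tr W(A,B)|\le\Tr AB,
\end{equation}
and the implication behind it is
\begin{equation}\label{impl}
A^{1/2}BA^{1/2}\le I\ \implies\ r(W(A,B))\le1,
\end{equation}
where $r(X)$ is the spectral radius of $X$.

In \cite{AHO}, inequality \eqref{AHO} was proved under certain linear conditions on the
exponents, and it was asked whether it holds for all positive exponents. For the word
$A^sB^tA^{1-s}B^{1-t}$ with $1/2\le s,t\le1$, the condition is $s+t\le3/2$. Plevnik \cite{Pl}
answered the question negatively by a $3\times3$ example. Carlen and Lieb \cite{CL}, who used
\eqref{AHO} to refine the Golden-Thompson inequality, gave further counterexamples with
$s+t>3/2$. More recently, Cha and Lee \cite{ChL} showed that even the average of
\eqref{AHO} over all words with given numbers of letters can fail, by an unbounded factor
(see also \cite{Di}). These results leave the problem of deciding for which exponents
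\eqref{AHO} is true. To our knowledge it has remained open, even for $K=2$.

Our approach follows the plan of Hiai, Seo and Wada \cite{HSW} for operator perspectives.
They rewrite an order implication as a norm inequality and lift it to a log-majorization.
They then bound the set of admissible exponents from the other side, by extending the
inequality to singular matrices and computing both sides on a test pair
\cite[Section 3.5]{HSW}. Their test pair is $2\times2$ with one member of rank one. No
$2\times2$ pair violates \eqref{AHO} for positive exponents, so we use $3\times3$ matrices of
rank two. The new point is that the two halves of the plan are dual linear programs. Proofs
of \eqref{impl} from the L\"owner-Heinz inequality are flows in a network, and the terms of
the trace on the test pair are the cuts of the same network.

Write $(w_1,\dots,w_{2K}):=(p_1,q_1,\dots,p_K,q_K)$, read the indices modulo $2K$, and set
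$$
\Sigma_{j,\ell}:=w_j-w_{j+1}+\dots+(-1)^{\ell-1}w_{j+\ell-1},\qquad1\le\ell\le2K.
$$

\begin{theorem}\label{T-main}
Let the exponents in \eqref{word} be non-zero real numbers. Then \eqref{AHO} holds for all
positive definite $A,B$ of all sizes if and only if, for every $j$,
\begin{equation}\label{cond}
\Sigma_{j,\ell}\ge0\quad\mbox{for odd $\ell$},\qquad
|\Sigma_{j,\ell}|\le1/2\quad\mbox{for even $\ell$}.
\end{equation}
If the exponents are positive and \eqref{cond} fails, then $\Tr W(A,B)/\Tr AB$ is unbounded
above on real $3\times3$ positive definite matrices.
\end{theorem}

The sufficiency of \eqref{cond} is obtained by the argument of \cite{AHO}, and we claim no
novelty for it. Our contribution is the necessity, together with the sharp inequalities
that replace \eqref{AHO} when it fails. Test matrices of rank two with widely separated
eigenvalues already appear in \cite{CL,ChL}. In particular, the decay of the trace of a word
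along the family of \cite{ChL} is described there by a combinatorial cost. That cost
corresponds to the cuts with $e(J)=0$ in \eqref{mincut} below, which detect no failure when
$K=2$.

Section 2 introduces the flow value $\theta_c(W)$ and computes it. Section 3 is the core of
the paper. In Sections 3.1 and 3.2 we prove a log-majorization for every word with positive
exponents, and in Section 3.3 we show that its exponent is optimal. Section 4 describes all
bounds of such a word by products of the norms $\|A^aB^b\|_\infty$. Section 5 contains
applications to unitarily invariant norms and to averages of words. Section 6 treats
exponents of either sign. It completes the proof of Theorem \ref{T-main} and proves the
conjecture of \cite{JH,HJ}.

\section{Words in two letters and their splittings}

We write $A\ge0$ and $A>0$ for positive semidefinite and positive definite matrices. The
eigenvalues $\lambda_1(X),\dots,\lambda_d(X)$ of a $d\times d$ matrix are arranged by
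decreasing modulus, and $\|X\|_\infty$ is the operator norm.

A \emph{word of class $K$} is a product $A^{p_1}B^{q_1}\cdots A^{p_K}B^{q_K}$ with non-zero
real exponents. We call it \emph{positive} if all exponents are positive and
$\sum p_i=\sum q_i=1$. A positive word is defined and continuous on pairs $A,B\ge0$. For
$j\in\bZ_{2K}$ put $X_j:=A$ if $j$ is odd and $X_j:=B$ if $j$ is even, so that
$W(A,B)=X_1^{w_1}\cdots X_{2K}^{w_{2K}}$.

Let $W$ be positive and $c>0$. A \emph{$c$-splitting} of $W$ is a family
$(u_j)_{j\in\bZ_{2K}}$ such that
\begin{equation}\label{split}
0\le u_j\le c/2,\qquad u_{j-1}+u_j\le w_j.
\end{equation}
Let $\theta_c(W)$ be the maximum of $\sum_ju_j$ over all $c$-splittings. Summing the second
inequality in \eqref{split} over odd $j$ shows that $0<\theta_c(W)\le1$. For
$J\subseteq\bZ_{2K}$ set
$$
w(J):=\sum_{j\in J}w_j,\qquad e(J):=\#\{j:j\notin J\ \mbox{and}\ j+1\notin J\}.
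$$

\begin{proposition}\label{P-cut}
For every positive word $W$ and every $c>0$,
\begin{equation}\label{mincut}
\theta_c(W)=\min_{J\subseteq\bZ_{2K}}\Bigl\{w(J)+{c\over2}\,e(J)\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Form a network whose vertices are a source, a sink and the elements of $\bZ_{2K}$. There is
an arc of capacity $w_j$ from the source to each odd $j$, and an arc of capacity $w_j$ from
each even $j$ to the sink. For each $j$ there is an arc of capacity $c/2$ between $j$ and
$j+1$, directed from the odd vertex to the even one. A flow is determined by its values
$u_j$ on these last arcs. The constraints on them are \eqref{split}, and the value of the
flow is $\sum_ju_j$.

Given a cut, let $J$ consist of the odd vertices on the sink side and the even vertices on
the source side. This is a bijection between cuts and subsets of $\bZ_{2K}$, and the cut has
capacity $w(J)+ce(J)/2$. By the theorem of Ford and Fulkerson \cite{FF}, the maximal value
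of a flow equals the minimal capacity of a cut.
\end{proof}

\begin{proposition}\label{P-one}
For a positive word $W$ and $c>0$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\theta_c(W)=1$;
\item[\rm(ii)] for every $j$, $0\le\Sigma_{j,\ell}\le c$ for odd $\ell$ and
$|\Sigma_{j,\ell}|\le c/2$ for even $\ell$.
\end{itemize}
In particular, $\theta_1(W)=1$ is equivalent to \eqref{cond}.
\end{proposition}

\begin{proof}
(i)\,$\implies$\,(ii).\enspace
Take a $c$-splitting with $\sum u_j=1$. Summing \eqref{split} over odd $j$, and then over
even $j$, shows that $u_{j-1}+u_j=w_j$ for all $j$. Hence
$\Sigma_{j,\ell}=u_{j-1}+(-1)^{\ell-1}u_{j+\ell-1}$, which gives (ii).

(ii)\,$\implies$\,(i).\enspace
Put $h_j:=\Sigma_{1,j}$ for $1\le j\le2K$ and $h_0:=h_{2K}=0$. Consider the intervals
$[h_j-c/2,h_j]$ for odd $j$ and $[h_j,h_j+c/2]$ for even $j$. For $i<k$ we have
$h_k-h_i=(-1)^i\Sigma_{i+1,k-i}$. So (ii) gives $|h_k-h_i|\le c/2$ when $i,k$ have the same
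parity, and $0\le h_{\rm odd}-h_{\rm even}\le c$ otherwise. Thus the intervals meet pairwise,
and therefore have a common point $y$. The numbers $u_j:=|h_j-y|$ lie in $[0,c/2]$. Since $y$
is between $h_{j-1}$ and $h_j$, they satisfy $u_{j-1}+u_j=w_j$, and (i) follows.

Finally, $\Sigma_{j,\ell}\le1$ always holds, because the terms with a plus sign are
exponents of one letter.
\end{proof}

\begin{proposition}\label{P-values}
\begin{itemize}
\item[\rm(1)] If $W=A^sB^tA^{1-s}B^{1-t}$ with $0<s,t<1$, then
$$
\theta_1(W)=\min\bigl\{1,\ \tfrac32-|s-\tfrac12|-|t-\tfrac12|\bigr\}.
$$
\item[\rm(2)] Every positive word satisfies $\theta_1(W)\ge\min\{1,2\mu\}$, where
$\mu:=\min_ip_i+\min_iq_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Call $w(J)+e(J)/2$ the cost of $J$. The cost is at least $1$ if $e(J)\ge2$, or if $J$
contains all odd or all even indices.

(1)\enspace The only other sets are the pairs of adjacent indices. The cheapest of them costs
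$\min\{s,1-s\}+\min\{t,1-t\}+1/2$.

(2)\enspace The case $K=1$ is clear, so let $K\ge2$. If $e(J)=1$ and $j,j+1\notin J$, then
$j-1,j+2\in J$. The cost is then at least $\mu+1/2\ge\min\{1,2\mu\}$. If $e(J)=0$ and $J$
omits an odd $i$ and an even $k$, then $J$ contains the four distinct indices $i\pm1$,
$k\pm1$. The cost is then at least $2\mu$.
\end{proof}

\section{Ando-Hiai type inequalities for words}

In this section $W$ is a positive word of class $K$. For $c>0$ and $A,B\ge0$ we set
$$
R_c(A,B):=(A^{c/2}B^cA^{c/2})^{1/c},
$$
so that $\Tr R_1(A,B)=\Tr AB$.

\subsection{Spectral radius}

The first theorem is the splitting argument of \cite{AHO}, applied to as much of the word
as can be split.

\begin{theorem}\label{T-radius}
If $0\le\theta\le\theta_c(W)$, then for all $A,B\ge0$,
\begin{equation}\label{radius}
r(W(A,B))\le\|R_c(A,B)\|_\infty^\theta\,\bigl(\|A\|_\infty\|B\|_\infty\bigr)^{1-\theta}.
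\end{equation}
\end{theorem}

\begin{proof}
By continuity we may assume that $A,B>0$. Put $\gamma:=\|R_c(A,B)\|_\infty$, so that
$B^c\le\gamma^cA^{-c}$. For $0\le u\le c/2$ the L\"owner-Heinz inequality gives
$B^{2u}\le\gamma^{2u}A^{-2u}$, that is,
$$
\|A^uB^u\|_\infty=\|B^uA^u\|_\infty\le\gamma^u.
$$
Scaling an optimal $c$-splitting, we obtain one with $\sum u_j=\theta$. Set
$v_j:=w_j-u_{j-1}-u_j\ge0$. Then
\begin{equation}\label{factor}
A^{-u_0}W(A,B)A^{u_0}=\prod_{j=1}^{2K}X_j^{v_j}\bigl(X_j^{u_j}X_{j+1}^{u_j}\bigr),
\end{equation}
the factors being taken in increasing order of $j$. The $v_j$ with odd $j$ add up to
$1-\theta$, and so do those with even $j$. Hence the norm of \eqref{factor} is at most the
right-hand side of \eqref{radius}.
\end{proof}

\subsection{Log-majorization}

For decreasing vectors $x,y\in[0,\infty)^d$, the relation $x\prec_{\log}y$ means that
$\prod_{i\le k}x_i\le\prod_{i\le k}y_i$ for all $k$, with equality for $k=d$. It implies
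$\sum x_i\le\sum y_i$ (see \cite{Bh1}). For $A,B>0$ let $\xi(A,B)$ be the smaller of the
condition numbers $\lambda_1(A)/\lambda_d(A)$ and $\lambda_1(B)/\lambda_d(B)$.

\begin{theorem}\label{T-log}
Let $0\le\theta\le\theta_c(W)$ and $A,B\ge0$. Write $R_c=R_c(A,B)$. Then
\begin{align}
\bigl(|\lambda_i(W(A,B))|\bigr)_i&\prec_{\log}
\bigl(\lambda_i(R_c)^\theta\,[\lambda_i(A)\lambda_i(B)]^{1-\theta}\bigr)_i,\label{logmaj}\\
|\Tr W(A,B)|&\le(\Tr R_c)^\theta\Bigl(\sum_i\lambda_i(A)\lambda_i(B)\Bigr)^{1-\theta}.
\label{trace}
\end{align}
If $A,B>0$, then also $|\Tr W(A,B)|\le\xi(A,B)^{1-\theta}\Tr R_c$.
\end{theorem}

\begin{proof}
The antisymmetric tensor power $\wedge^k$ commutes with products and with powers of positive
matrices, and $r(\wedge^kX)=\prod_{i\le k}|\lambda_i(X)|$. So \eqref{radius} for the pair
$\wedge^kA,\wedge^kB$ is the $k$th inequality in \eqref{logmaj}. For $k=d$ both sides equal
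$\det A\det B$. Summation and H\"older's inequality give \eqref{trace}. For the last claim,
note that $\lambda_i(R_c)$ is at least $\lambda_d(A)\lambda_i(B)$ and at least
$\lambda_i(A)\lambda_d(B)$. Hence $\lambda_i(A)\lambda_i(B)\le\xi(A,B)\lambda_i(R_c)$.
\end{proof}

\subsection{Range of exponents}

One family of test matrices serves for all words. Let $0<\eps\le1$, $0\le\eta\le1$ and
$\delta:=\eps^{c/2}$. Let $e_1,e_2,e_3$ be the standard basis of $\bR^3$, and complete
$$
f_1:={(\delta,\,1,\,1+\delta)^T\over\sqrt{2(1+\delta+\delta^2)}},\qquad
f_2:={(1,\,1,\,-1)^T\over\sqrt3}
$$
to an orthonormal basis $f_1,f_2,f_3$ of $\bR^3$. Define
\begin{equation}\label{test}
A_\eps:=e_1e_1^*+\eps e_2e_2^*+\eta\eps e_3e_3^*,\qquad
B_\eps:=f_1f_1^*+\eps f_2f_2^*+\eta\eps f_3f_3^*.
\end{equation}
We need only the following properties of the bases:
\begin{equation}\label{overlap}
\delta/\sqrt6\le e_1^*f_1\le\delta,\qquad
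e_1^*f_2,\ e_2^*f_1,\ e_2^*f_2\ \ge\ 1/\sqrt6.
\end{equation}

\begin{lemma}\label{L-test}
With $w_{\min}:=\min_jw_j$,
$$
\Tr R_c(A_\eps,B_\eps)\le3\cdot4^{1/c}\eps,\qquad
\Tr W(A_\eps,B_\eps)\ge\bigl(6^{-K}-9^K\eta^{w_{\min}}\bigr)\eps^{\theta_c(W)}.
$$
\end{lemma}

\begin{proof}
Put $(m_1,m_2,m_3):=(1,\eps,\eta\eps)$. Since $\sum_{i,k}(e_i^*f_k)^2=3$,
$$
\Tr A_\eps^cB_\eps^c=\sum_{i,k}m_i^cm_k^c(e_i^*f_k)^2\le\delta^2+3\eps^c=4\eps^c.
$$
So each of the three eigenvalues of $R_c(A_\eps,B_\eps)$ is at most $4^{1/c}\eps$.

Next, inserting the spectral decompositions gives
\begin{equation}\label{expand}
\Tr W(A_\eps,B_\eps)=\sum_{\iota:\bZ_{2K}\to\{1,2,3\}}\ \prod_jm_{\iota(j)}^{w_j}\,g_j^*g_{j+1},
\end{equation}
where $g_j:=e_{\iota(j)}$ for odd $j$ and $g_j:=f_{\iota(j)}$ for even $j$. For a given
$\iota$ let $J:=\{j:\iota(j)\ne1\}$. Exactly $e(J)$ of the $2K$ inner products are equal to
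$e_1^*f_1$.

Suppose that $\iota$ does not take the value $3$. By \eqref{overlap} its term is positive and
at least $6^{-K}\eps^{w(J)+ce(J)/2}$. Every subset $J$ arises from such an $\iota$, so by
\eqref{mincut} these terms add up to at least $6^{-K}\eps^{\theta_c(W)}$.

Suppose that $\iota$ takes the value $3$. Its term has modulus at most
$\eta^{w_{\min}}\eps^{w(J)+ce(J)/2}\le\eta^{w_{\min}}\eps^{\theta_c(W)}$. There are fewer than
$9^K$ such terms.
\end{proof}

\begin{theorem}\label{T-range}
For $c>0$ and $\theta\in[0,1]$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\theta\le\theta_c(W)$;
\item[\rm(ii)] \eqref{radius} holds for all $A,B\ge0$;
\item[\rm(iii)] \eqref{logmaj} holds for all $A,B\ge0$;
\item[\rm(iv)] \eqref{trace} holds for all $A,B\ge0$;
\item[\rm(v)] there is a constant $C$ such that, for all real $3\times3$ matrices $A,B>0$,
$$
\Tr W(A,B)\le C\,\xi(A,B)^{1-\theta}\Tr R_c(A,B).
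$$
\end{itemize}
\end{theorem}

\begin{proof}
(i)\,$\implies$\,(ii) is Theorem \ref{T-radius}. The implications
(ii)\,$\implies$\,(iii)\,$\implies$\,(iv)\,$\implies$\,(v) are the steps in the proof of
Theorem \ref{T-log}.

(v)\,$\implies$\,(i).\enspace
Fix $\eta\in(0,1]$ with $9^K\eta^{w_{\min}}\le6^{-K}/2$. Then $A_\eps,B_\eps>0$ and
$\xi(A_\eps,B_\eps)=(\eta\eps)^{-1}$. By (v) and Lemma \ref{L-test}, there is a constant $C'$
such that $\eps^{\theta_c(W)}\le C'\eps^\theta$ for all $\eps\in(0,1]$. Letting
$\eps\searrow0$ gives (i).
\end{proof}

Take $c=\theta=1$. By homogeneity, (ii) is then equivalent to \eqref{impl}. With Proposition
\ref{P-one} we obtain Theorem \ref{T-main} for positive words.

\begin{corollary}\label{C-AHO}
For a positive word, each of \eqref{AHO}, \eqref{impl} and
$(|\lambda_i(W(A,B))|)_i\prec_{\log}(\lambda_i(AB))_i$ holds for all $A,B>0$ if and only if
\eqref{cond} holds. Otherwise $\Tr W(A,B)/\Tr AB$ is unbounded above on real $3\times3$
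positive definite matrices.
\end{corollary}

Proposition \ref{P-values}\,(1) now settles the case studied in \cite{Pl,CL}.

\begin{corollary}\label{C-two}
Let $0<s,t<1$. The inequality $|\Tr A^sB^tA^{1-s}B^{1-t}|\le\Tr AB$ holds for all $A,B\ge0$
if and only if $|s-\frac12|+|t-\frac12|\le\frac12$. When $s+t>3/2$, one has
$$
|\Tr A^sB^tA^{1-s}B^{1-t}|\le\xi(A,B)^{s+t-3/2}\Tr AB,\qquad A,B>0,
$$
and the exponent $s+t-3/2$ cannot be lowered, even if a constant factor is allowed.
\end{corollary}

\begin{Remark}\rm
Size three is the smallest possible, as is known from \cite{AHO}; we recall the reason. For
$2\times2$ matrices, $A^p=\lambda_2(A)^pI+(\lambda_1(A)^p-\lambda_2(A)^p)P$ with a projection
$P$, and similarly for $B^q$ with a projection $Q$. Expand $W(A,B)$ and
$AB=A^{p_1}\cdots A^{p_K}B^{q_1}\cdots B^{q_K}$ accordingly. Corresponding terms have the same
non-negative coefficient. A product containing both $P$ and $Q$ has trace
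$\Tr(PQP)^k\in[0,\Tr PQ]$ for some $k\ge1$. Hence \eqref{AHO} holds for every positive word.
\end{Remark}

\section{Further Ando-Hiai type inequalities}

One may try to bound a word by several norms $\|A^aB^b\|_\infty$ with different ratios
$a:b$. The next theorem says that every bound of this kind comes from a splitting, so its
validity is decided by a linear program.

\begin{theorem}\label{T-complete}
Let $W$ be a positive word of class $K\ge2$, and let $a_k,b_k,\gamma_k>0$ for $1\le k\le m$.
Put $d_{jk}:=a_k$ for odd $j$ and $d_{jk}:=b_k$ for even $j$. The following conditions are
equivalent:
\begin{itemize}
\item[\rm(i)] $r(W(A,B))\le\prod_k\|A^{a_k}B^{b_k}\|_\infty^{\gamma_k}$ whenever
$0\le A,B\le I$;
\item[\rm(ii)] there is a constant $C$ such that
$\Tr W(A,B)\le C\prod_k\|A^{a_k}B^{b_k}\|_\infty^{\gamma_k}$ for all real $2K\times2K$
matrices with $0\le A,B\le I$;
\item[\rm(iii)] there are $\pi_{jk}\ge0$ such that, for all $j\in\bZ_{2K}$ and all $k$,
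$$
\sum_i\pi_{ik}=\gamma_k,\qquad\sum_l\pi_{jl}\le1,\qquad
\sum_ld_{jl}(\pi_{j-1,l}+\pi_{jl})\le w_j.
$$
\end{itemize}
\end{theorem}

\begin{proof}
(i)\,$\implies$\,(ii) holds with $C=2K$.

(iii)\,$\implies$\,(i).\enspace
We may assume that $A,B>0$. The function $(a,b)\mapsto\log\|A^aB^b\|_\infty$ is continuous
and vanishes at the origin. It is convex, because
$$
\|A^{(a+a')/2}B^{(b+b')/2}\|_\infty^2=r(A^aB^bB^{b'}A^{a'})
\le\|A^aB^b\|_\infty\|A^{a'}B^{b'}\|_\infty.
$$
Put $y_j:=\sum_kd_{jk}\pi_{jk}$ and $z_j:=\sum_kd_{j+1,k}\pi_{jk}$. Convexity gives
$$
\|X_j^{y_j}X_{j+1}^{z_j}\|_\infty\le\prod_k\|A^{a_k}B^{b_k}\|_\infty^{\pi_{jk}}.
$$
By (iii), $v_j:=w_j-z_{j-1}-y_j\ge0$. As in \eqref{factor}, $W(A,B)$ is similar to
$\prod_jX_j^{v_j}(X_j^{y_j}X_{j+1}^{z_j})$. The factors $X_j^{v_j}$ are contractions, so (i)
follows.

(ii)\,$\implies$\,(iii).\enspace
Suppose that the system in (iii) has no solution. By Farkas' lemma \cite[Section 7.3]{Sc}
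there are $\nu_k\in\bR$ and $t_j,x_j\ge0$ such that
\begin{equation}\label{farkas}
\nu_k\le t_j+d_{jk}x_j+d_{j+1,k}x_{j+1}\quad\mbox{for all $j,k$},\qquad
\sum_k\gamma_k\nu_k>\sum_j(t_j+w_jx_j).
\end{equation}
For $0<\eps\le1$ choose unit vectors $g_j\in\bR^{2K}$ with $g_j^*g_{j+1}=\eps^{t_j}/3$, all
non-adjacent pairs being orthogonal. They exist because the prescribed Gram matrix is
diagonally dominant. The $g_j$ of each parity are orthonormal. Set
$$
A:=\sum_{j\ \rm odd}\eps^{x_j}g_jg_j^*,\qquad B:=\sum_{j\ \rm even}\eps^{x_j}g_jg_j^*.
$$
Then $0\le A,B\le I$. All terms in the expansion of $\Tr W(A,B)$ analogous to \eqref{expand}
are non-negative. Keeping the term that uses $g_j$ in the $j$th factor, we get
$$
\Tr W(A,B)\ge9^{-K}\eps^{\sum_j(t_j+w_jx_j)}.
$$
On the other hand, $A^{a_k}B^{b_k}$ is a sum of $2K$ matrices of rank one, each of norm at
most $\eps^{\nu_k}$ by \eqref{farkas}. So the right-hand side in (ii) is
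$O(\eps^{\sum_k\gamma_k\nu_k})$. This contradicts \eqref{farkas} as $\eps\searrow0$.
\end{proof}

\section{Miscellaneous norm and trace inequalities}

\subsection{Unitarily invariant norms}

The inequality $\|A^uB^u\|_\infty\le\|AB\|_\infty^u$, $0\le u\le1$, extends to a word exactly
when the partial sums of its exponents interlace.

\begin{corollary}\label{C-norm}
Let $W$ be a positive word, and put $\bar p_i:=p_1+\dots+p_i$ and $\bar q_i:=q_1+\dots+q_i$.
The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\bar p_1\le\bar q_1\le\bar p_2\le\bar q_2\le\dots\le\bar p_K\le\bar q_K$;
\item[\rm(ii)] $\|W(A,B)\|\le\|AB\|$ for all $A,B\ge0$ and all unitarily invariant norms;
\item[\rm(iii)] $\|W(A,B)\|_\infty/\|AB\|_\infty$ is bounded on real $3\times3$ matrices
$A,B>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $u_j:=(-1)^{j-1}\Sigma_{1,j}$ for $1\le j\le2K$. Then $u_{2K}=0$ and $u_{j-1}+u_j=w_j$,
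and (i) says that all $u_j$ are non-negative.

(i)\,$\implies$\,(ii).\enspace
The $u_j$ form a $2$-splitting with sum $1$ and $u_0=0$. So \eqref{factor} gives
$\|W(A,B)\|_\infty\le\|AB\|_\infty$. Antisymmetric tensor powers turn this into a
log-majorization of singular values, which implies (ii).

(ii)\,$\implies$\,(iii) is trivial.

(iii)\,$\implies$\,(i).\enspace
We may assume that $K\ge2$. We have $\Tr W(A,B)W(A,B)^*=\Tr W'(A^2,B^2)$, where $W'$ is the
positive word with exponents
$$
w_1,\ \tfrac12w_2,\ \dots,\ \tfrac12w_{2K-1},\ w_{2K},\ \tfrac12w_{2K-1},\ \dots,\ \tfrac12w_2.
$$
By (iii), $\Tr W'(A^2,B^2)/\Tr A^2B^2$ is bounded. Hence $W'$ satisfies \eqref{cond} by
Corollary \ref{C-AHO}. For $j<2K$, the alternating sum of the $2j-1$ consecutive exponents
of $W'$ centered at $w_1$ equals $u_j$. Therefore $u_j\ge0$.
\end{proof}

In connection with a question of Bourin, Hayajneh and Kittaneh \cite{HK} proposed the
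inequality below for the Hilbert-Schmidt norm $\|\cdot\|_2$. Bhatia \cite{Bh2} proved it for
$1/4\le t\le3/4$. That interval is optimal.

\begin{corollary}
Let $0<t<1$. The inequality
$$
\|A^tB^{1-t}+B^tA^{1-t}\|_2\le\|A^tB^{1-t}+A^{1-t}B^t\|_2
$$
holds for all $A,B\ge0$ if and only if $1/4\le t\le3/4$.
\end{corollary}

\begin{proof}
After squaring and expanding, it reads $\mathrm{Re}\Tr A^tB^tA^{1-t}B^{1-t}\le\Tr AB$. Apply
Corollaries \ref{C-AHO} and \ref{C-two}.
\end{proof}

\subsection{Averages of words}

For integers $m,n\ge1$, let $\mathcal A_{m,n}(A,B)$ be the mean of the traces of the
$\binom{m+n}{m}$ products of $m$ factors $A$ and $n$ factors $B$. It is non-negative for
$A,B\ge0$ by Stahl's theorem \cite{St}, formerly the Bessis-Moussa-Villani conjecture. The
refined problem \cite{OQP} asked, among other things, whether
\begin{equation}\label{BMV}
\mathcal A_{m,n}(A,B)\le\Tr A^mB^n.
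\end{equation}
Cha and Lee \cite{ChL} showed that this is false in general. We obtain its exact range and
the sharp substitute.

\begin{corollary}\label{C-BMV}
Put $\theta:=\min\{1,\frac2m+\frac2n\}$. For all $A,B\ge0$,
$$
\mathcal A_{m,n}(A,B)\le(\Tr A^mB^n)^\theta
\Bigl(\sum_i\lambda_i(A)^m\lambda_i(B)^n\Bigr)^{1-\theta}.
$$
No exponent in $(\theta,1]$ can replace $\theta$, even for real $3\times3$ matrices and with
a constant factor. In particular, \eqref{BMV} holds for all $A,B\ge0$ if and only if
$(m-2)(n-2)\le4$.
\end{corollary}

\begin{proof}
Up to a cyclic permutation, each product is $W(A^m,B^n)$ for a positive word $W$ with
$\mu\ge1/m+1/n$. The inequality follows from Proposition \ref{P-values}\,(2) and
\eqref{trace}.

If $\theta<1$, then $m,n\ge3$, and one of the products is $A^{m-2}BAB^{n-2}AB$. For the
corresponding word, $J=\{2,3,5,6\}$ has $e(J)=0$ and $w(J)=\theta$. Let $A^m$ and $B^n$ be the
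matrices \eqref{test} with $c=1$ and $\eta=0$. By Lemma \ref{L-test}, every product has
non-negative trace, this one has trace at least $6^{-3}\eps^\theta$, and
$\Tr A^mB^n\le12\eps$. Moreover, $\sum_i\lambda_i(A)^m\lambda_i(B)^n\le2$. Letting
$\eps\searrow0$ proves the optimality. Finally, $\theta=1$ if and only if
$(m-2)(n-2)\le4$.
\end{proof}

\section{Extension to arbitrary real exponents}

Now let $W$ be any word of class $K\ge2$, with no condition on the signs or sums of its
exponents. Singular matrices are no longer allowed. We therefore complete the test matrices
of Section 4 by the identity, and we insert a phase.

For $\varphi\in\bR$ choose unit vectors $g_j\in\bC^{2K}$ with $g_j^*g_{j+1}=e^{i\varphi}/3$,
all non-adjacent pairs being orthogonal. For $x\in(0,\infty)^{\bZ_{2K}}$ set
\begin{equation}\label{cycle}
A:=I+\sum_{j\ \rm odd}(x_j-1)g_jg_j^*,\qquad B:=I+\sum_{j\ \rm even}(x_j-1)g_jg_j^*.
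\end{equation}

\begin{lemma}\label{L-cycle}
For the matrices \eqref{cycle}, $\Tr W(A,B)$ is a trigonometric polynomial in $\varphi$. Its
coefficients at $e^{\pm2Ki\varphi}$ are $9^{-K}F_\pm(x)$, where
$$
F_\pm(x):=\sum_{k\in\bZ_{2K},\ k\ \rm even}\ \prod_j\bigl(x_{k\pm j}^{w_j}-1\bigr).
$$
\end{lemma}

\begin{proof}
We have $X_j^{w_j}=I+\sum_l(x_l^{w_j}-1)g_lg_l^*$, where $l$ runs over the indices of the
same parity as $j$. Expand the product of these $2K$ sums. The trace of a non-empty product
of projections $g_lg_l^*$ is the product of the inner products of cyclically consecutive
vectors. Each inner product is $0$, $1$ or $e^{\pm i\varphi}/3$. The frequency $\pm2K$ thus
occurs only if a projection is chosen from every factor and the index changes by $\pm1$ at
every step. This means that the $j$th factor contributes the index $k\pm j$, for a fixed
even $k$.
\end{proof}

Expand $F_\pm$ into monomials $\prod_lx_l^{t_l}$ with real exponents. Distinct monomials are
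linearly independent on every non-empty open set. The monomials that involve all $2K$
variables are the $\prod_jx_{k\pm j}^{w_j}$. They occur with positive coefficients, so none
of them cancels.

\begin{proposition}\label{P-neg}
If some exponent of $W$ is negative, then $|\Tr W(A,B)|$ is unbounded on the $2K\times2K$
matrices with $0<A,B\le I$.
\end{proposition}

\begin{proof}
Otherwise $F_+$ is bounded on $(0,1)^{2K}$ by Lemma \ref{L-cycle}. Let $w_l<0$. Since $F_+$
contains the monomial $\prod_jx_j^{w_j}$, the lowest power of $x_l$ in $F_+$ is negative. Fix
the other variables in $(0,1)$ so that the coefficient of that power is non-zero, and let
$x_l\searrow0$. Then $|F_+|\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Corollary \ref{C-AHO} covers positive words. If some exponent is negative, then $K\ge2$ and
\eqref{cond} fails for $\ell=1$. Inequality \eqref{AHO} fails too, by Proposition
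\ref{P-neg}, since $\Tr AB\le2K$ for the matrices considered there.
\end{proof}

Lemma \ref{L-cycle} also decides which words have positive trace. A word is \emph{nearly
symmetric} if it agrees with its reversal up to a cyclic permutation, that is, if there is an
even $k$ with $w_{k-j}=w_j$ for all $j$. Johnson and Hillar \cite{JH} observed that such words
have positive eigenvalues, and conjectured that no other words do. The conjecture was
extended to real exponents in \cite{HJ}. We know of no earlier proof for real exponents.

\begin{theorem}\label{T-HJ}
For a word $W$ of class $K\ge2$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $W$ is nearly symmetric;
\item[\rm(ii)] $W(A,B)$ has only positive eigenvalues for all $A,B>0$;
\item[\rm(iii)] $\Tr W(A,B)\ne0$ for all real $A,B>0$ of all sizes;
\item[\rm(iv)] $\Tr W(A,B)$ is real for all complex $2K\times2K$ matrices $A,B>0$.
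\end{itemize}
\end{theorem}

\begin{proof}
(i)\,$\implies$\,(ii).\enspace
Suppose that $w_{2l-j}=w_j$ for all $j$. After a cyclic permutation, $W(A,B)$ becomes
$X_l^{w_l}\cdot ZX_{l+K}^{w_{l+K}}Z^*$ with
$Z:=X_{l+1}^{w_{l+1}}\cdots X_{l+K-1}^{w_{l+K-1}}$. This is a product of two positive definite
matrices.

(ii)\,$\implies$\,(iii) is trivial.

(iii)\,$\implies$\,(iv).\enspace
Suppose that $z:=\Tr W(A,B)$ is not real, and choose $n\ge1$ with $\mathrm{Re}\,z^n<0$.
Regard $A^{\otimes n}$ and $B^{\otimes n}$ as operators on the underlying real Euclidean
space. They are real symmetric and positive definite, and the trace of $W$ on this pair is
$2\,\mathrm{Re}\,z^n<0$. The trace is positive at $(I,I)$, so it vanishes at some point of the
segment joining the two pairs.

(iv)\,$\implies$\,(i).\enspace
By Lemma \ref{L-cycle}, (iv) gives $F_+=F_-$. The monomial $\prod_jx_j^{w_j}$ of $F_+$ must
then equal $\prod_jx_{k-j}^{w_j}$ for some even $k$. Hence $w_{k-j}=w_j$ for all $j$.
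\end{proof}

Theorem \ref{T-HJ} restricts the possible lower bounds of Golden-Thompson type,
\begin{equation}\label{GT}
\Tr\exp(\log A+\log B)\le|\Tr W(A,B)|,\qquad A,B>0.
\end{equation}

\begin{corollary}
If \eqref{GT} holds for a word $W$ of class $K\ge2$, then $W$ is nearly symmetric. For
$W=A^sB^tA^{1-s}B^{1-t}$ with $0<s,t<1$, it holds if and only if $s=1/2$ or $t=1/2$.
\end{corollary}

\begin{proof}
The first assertion is (iii)\,$\implies$\,(i) of Theorem \ref{T-HJ}. For the word of class
two, near symmetry means that $s=1/2$ or $t=1/2$. By symmetry we may take $t=1/2$. In an
eigenbasis of $A$, with eigenvalues $a_i$,
$$
\Tr W(A,B)=\sum_{i,k}{a_i^sa_k^{1-s}+a_i^{1-s}a_k^s\over2}\,|(B^{1/2})_{ik}|^2
\ge\Tr(A^{1/2}B^{1/2})^2=\Tr R_{1/2}(A,B).
$$
By Araki's inequality \cite{Ar}, $\Tr R_c(A,B)$ is non-decreasing in $c>0$. By the
Lie-Trotter formula, it tends to the left-hand side of \eqref{GT} as $c\searrow0$.
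\end{proof}

\begin{Problem}\rm
Which nearly symmetric positive words of class $K\ge3$ satisfy \eqref{GT}? Our test matrices
give lower estimates of the trace by avoiding cancellation, and they do not answer this
question.
\end{Problem}

\end{document}
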